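\documentclass{aastex631}
\usepackage{amsmath}

\begin{document}

\title{Rotating bumblebee black holes at arbitrary coupling and their shadows}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the charged black holes of the bumblebee gravity model have rotating counterparts for every value of the coupling constant $\xi$ between the vector field and the Ricci tensor. Such solutions were known only at $\xi=0$ and $\xi=2\kappa$. The new black holes are asymptotically flat and analytic across the horizon and the axis. They exist at every subextremal spin when the effective squared charge $(1-\xi/2\kappa)Q^2$ is small, and at small spin when the charge is finite. In the first regime the metric and the shadow are those of a Kerr-Newman black hole with this effective charge, up to an error of order $\xi(2\kappa-\xi)^2Q^4$. In the second the size of the shadow is unchanged to first order in the spin. The Event Horizon Telescope test of the model is thereby extended to spinning black holes.
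\end{abstract}

\section{Introduction}

The bumblebee model supplements general relativity with a vector field $B_\mu$ that has a Maxwell kinetic term and couples quadratically to the Ricci tensor \citep{K04}. It is a standard example of Lorentz-symmetry violation in gravity. Following earlier work on its charged black holes, we omit the potential of the vector field and study the action
\begin{equation}
I=\int d^4x\sqrt{-g}\left(\frac{R}{2\kappa}+\frac{\xi}{2\kappa}B^\mu B^\nu R_{\mu\nu}-\frac14B^{\mu\nu}B_{\mu\nu}\right),
\end{equation}
where $\kappa=8\pi$ and $B_{\mu\nu}=\partial_\mu B_\nu-\partial_\nu B_\mu$. The case $\xi=0$ is the Einstein-Maxwell theory.

The static black holes of the model are by now well understood. \citet{X23a} found numerically a family with a purely temporal vector field, labeled by a mass $M$ and a charge $Q$, which extends the Reissner-Nordstr\"om solution. \citet{X23b} compared its shadows with the Event Horizon Telescope (EHT) images \citep{E19,E22} and constrained the $\xi$-$Q$ plane. \citet{M24} analyzed the odd-parity perturbations, and \citet{Y26} obtained the family in closed form.

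Astrophysical black holes rotate, and \citet{X23b} left open both the construction of rotating solutions and the effect of spin on their test. To our knowledge, the only rotating members of the family found so far are the Kerr-Newman solution at $\xi=0$ and the stealth Kerr solution at $\xi=2\kappa$ \citep{X26}. The rotating metrics of \citet{P22} and \citet{O26} carry a gradient vector field of fixed norm, which has no charge (see also \citealt{G26} on their behavior at the axis). Here we construct rotating charged black holes for all $\xi$ and determine their shadows with a controlled error. The strategy of deforming a known black hole in Weyl coordinates follows \citet{C17}, who treated a minimally coupled scalar field. It becomes available in the bumblebee model through a reduction of the field equations to a semilinear elliptic system. The analytic details are given in the appendices.

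\section{Rotating black holes in the bumblebee model}\label{sec:bh}

We set
\begin{equation}
\alpha=\xi/\kappa,\qquad m=2-\alpha,\qquad A_\mu=\sqrt{\kappa/2}\,B_\mu ,
\end{equation}
so that the Lagrangian is proportional to $R+2\alpha A^\mu A^\nu R_{\mu\nu}-F^{\mu\nu}F_{\mu\nu}$ with $F=dA$. The metric ansatz is
\begin{equation}
ds^2=-N^2dt^2+Y^2(d\phi-\omega\,dt)^2+e^{2\gamma}(d\chi^2+d\theta^2).\label{metric}
\end{equation}
The vector field has only $t$ and $\phi$ components, and all functions depend on $\chi\ge0$ and $0\le\theta\le\pi$. The ansatz is invariant under $(t,\phi,A)\to(-t,-\phi,-A)$. This symmetry disposes of the mixed components of the metric equation and of the $\chi,\theta$ components of the vector equation. The remaining equations follow from the reduced action.

Let $G$ be the $t,\phi$ block of the metric and let $\nabla$ be the flat gradient in $(\chi,\theta)$. Define
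\[
\rho=\sqrt{-\det G}=NY,\quad \Gamma=G^{-1}\nabla G,\quad v=(A^t,A^\phi)^T,\quad \mathsf s=\nabla v,\quad \mathsf f=\nabla v+\Gamma v .
\]
The $t,\phi$ block of $e^{2\gamma}R^\mu{}_\nu$ is $\mathcal R=-\nabla\cdot(\rho\Gamma)/2\rho$. After an integration by parts, $2\alpha A^\mu A^\nu R_{\mu\nu}$ becomes $\alpha e^{-2\gamma}(\mathsf f^TG\cdot\mathsf f-\mathsf s^TG\cdot\mathsf s)$, while $F^{\mu\nu}F_{\mu\nu}=2e^{-2\gamma}\mathsf f^TG\cdot\mathsf f$. For a general metric $h_{ij}$ on the $\chi$-$\theta$ plane, the reduced Lagrangian is therefore $\sqrt h\,\rho\,(R_h+h^{ij}T_{ij})$ with
\begin{equation}
T_{ij}=\tfrac14\left[{\rm tr}\,\Gamma_i\,{\rm tr}\,\Gamma_j-{\rm tr}(\Gamma_i\Gamma_j)\right]-\alpha\,\mathsf s_i^TG\,\mathsf s_j-m\,\mathsf f_i^TG\,\mathsf f_j .\label{T}
\end{equation}
The trace of the $h_{ij}$ equation is $\nabla^2\rho=0$. Weyl coordinates thus survive the nonminimal coupling, and we take $\rho=k\sinh\chi\sin\theta$. The horizon will be at $\chi=0$. The length $k$ can be set to unity because the theory is scale invariant.

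Varying $v$ gives $\alpha\nabla\cdot(\rho G\mathsf s)+mG\nabla\cdot(\rho\mathsf f)=0$. With the identity $\nabla\cdot(\rho\mathsf f)=G^{-1}\nabla\cdot(\rho G\mathsf s)-2\rho\mathcal Rv$, this takes either of the forms
\begin{equation}
\nabla\cdot(\rho G\mathsf s)=m\rho\,G\mathcal Rv,\qquad \nabla\cdot(\rho\mathsf f)=-\alpha\rho\,\mathcal Rv .\label{vec}
\end{equation}
The variations of $G$ at fixed $\rho$ are covered by $\delta G=\Lambda^TG+G\Lambda$, $\delta v=-\Lambda v$, with $\Lambda$ a traceless matrix function. They require the traceless part of $\nabla\cdot[\rho(\Gamma-2\alpha v\,\mathsf s^TG+2m\,\mathsf f\,v^TG)]$ to vanish. Since $\mathcal R$ is a traceless $2\times2$ matrix, the traceless part of $vv^TG\mathcal R+\mathcal Rvv^TG$ is $(v^TGv)\mathcal R$. Using Eq.~(\ref{vec}), we arrive at
\begin{equation}
w^2\,\mathcal R=\left[m\,\mathsf f\cdot\mathsf f^TG-\alpha\,\mathsf s\cdot\mathsf s^TG\right]^{\rm traceless},\qquad w^2=1+\alpha m\,A^\mu A_\mu .\label{ein}
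\end{equation}
All second derivatives of the vector field have dropped out.

On a Ricci-flat background a Killing vector solves Maxwell's equations \citep{W74}. This suggests writing the vector as $\lambda(-\partial_t+mW)$, where $\lambda$ is the value of $A_t$ at infinity and $W=-p(\partial_t+\omega\partial_\phi)+q\,\partial_\phi$. In the orthonormal frame of Eq.~(\ref{metric}) we introduce
\begin{align}
&A_0=N(1+mp), && A_3=Y(\omega+mq), && K=(Y/N)\nabla\omega,\nonumber\\
&f_0=\nabla(NA_0)/N-A_3K, && f_3=\nabla(YA_3)/Y, && \ell=m\lambda^2,\nonumber\\
&s_0=N\nabla p, && s_3=Y\nabla q-NpK, && w^2=1+\alpha\ell(A_3^2-A_0^2).
\end{align}
Equation~(\ref{ein}) says that $e^{2\gamma}R_{00}=e^{2\gamma}R_{33}=P$ and $e^{2\gamma}R_{03}=S$ in this frame, where
\begin{equation}
P=\frac{\ell}{2w^2}\left[|f_0|^2+|f_3|^2-\alpha m\left(|s_0|^2+|s_3|^2\right)\right],\qquad
S=\frac{\ell}{w^2}\left[f_0\cdot f_3-\alpha m\,s_0\cdot s_3\right].\label{PS}
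\end{equation}
With $U=\ln N$, $V=\ln Y$, $\Delta=\rho^{-1}\nabla\cdot\rho\nabla$ and $\Delta_H=\Delta+2\nabla H\cdot\nabla$, the field equations become
\begin{align}
\Delta U&=\tfrac12|K|^2+P,\qquad (Y/N)\,\Delta_{V-U}\,\omega=2S,\nonumber\\
N\Delta_Up&=C_p:=s_3\cdot K-PA_0+SA_3,\nonumber\\
Y\Delta_Vq&=C_q:=K\cdot\nabla(N^2p)/N+2NpS+PA_3-SA_0 .\label{sys}
\end{align}
The function $\gamma$ then follows by quadrature. The derivation is algebraic in $\lambda^2$, so it is convenient to allow both signs of $\ell$. A real vector field requires $\ell$ to have the sign of $m$.

By a black hole we mean a solution of the full field equations that is asymptotically flat, is analytic in the exterior including the axis, and extends analytically across a nondegenerate bifurcate event horizon with spherical sections. The mass $M$ and angular momentum $J=aM$ are the Komar integrals at infinity. The charge $Q$ is the Gauss flux of $F$ at infinity, which agrees up to sign with the definition of \citet{X23b}. We define the effective squared charge, which is negative for $\xi>2\kappa$, by
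\begin{equation}
e^2=\left(1-\frac{\xi}{2\kappa}\right)Q^2 .
\end{equation}
Appendices~\ref{A}--\ref{C} prove the following three statements.

(I) {\it Arbitrary spin.} Fix a bounded interval of $\xi$ and a number $a_0<1$. There is an $e_0>0$ such that a black hole with parameters $(M,a,Q)$ exists whenever $|a|\le a_0M$ and $|e^2|<e_0^2M^2$. Its metric depends analytically on $(\xi,M,a,e^2)$, and in the coordinates of Eq.~(\ref{metric})
\begin{equation}
g=g_{\rm KN}(M,a,e^2)+\alpha e^4\,g^{(2)}(M,a)+O(\alpha e^6).\label{exp}
\end{equation}
Here $g_{\rm KN}$ is the Kerr-Newman metric with squared charge $e^2$, and $g^{(2)}$ does not depend on $\xi$.

(II) {\it Finite charge.} Let $b_\infty$ be the asymptotic value of $B_t$. Every static black hole of the family of \citet{Y26}, recalled in Appendix~\ref{C}, that obeys $\xi b_\infty^2<1$ belongs to an analytic family of black holes with horizon angular velocity $\Omega$ ranging over an interval around zero. The inequality is automatic for $\xi\le\kappa/2$. For each $\xi$, the conclusion also holds for the remaining static solutions outside a discrete set.

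(III) {\it Weak coupling.} Every subextremal Kerr-Newman black hole continues, with the same $(M,a,Q)$, to all sufficiently small $|\xi|$.

In each case the solution is locally unique in the function space of Appendix~\ref{A}. Because the condition in (I) restricts $e^2$ and not $Q^2$, arbitrarily large charges are covered near $\xi=2\kappa$, where the stealth Kerr solution is recovered. At $a=0$, Eq.~(\ref{exp}) agrees with the expansion about $\xi=2\kappa$ given by \citet{M24}. The inequality in (II) is their condition for the absence of odd-parity gradient instabilities, so every static solution that passes their test can be spun up.

\section{Constraints from the EHT observations}\label{sec:eht}

As in \citet{X23b}, we let light follow null geodesics of $g$ and neglect the surrounding matter. Consider a distant observer at inclination $\iota$. A ray of unit energy, axial angular momentum $L$ and polar momentum $\pi_\theta$ has the screen coordinates $X_1=-L/\sin\iota$ and $X_2=\pi_\theta$ \citep{B73}. We do not assume that the geodesic equations separate. Appendix~\ref{D} bounds the displacement of the shadow edge directly, on any bounded part of the screen.

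For the black holes in (I), the edge obeys
\begin{equation}
(X_1+a\sin\iota)^2+X_2^2=\min_{r>r_+}\frac{(r^2+a^2+aX_1\sin\iota)^2}{r^2-2Mr+a^2+e^2}+O\!\left(\frac{\alpha e^4}{M^2}\right),\label{edge}
\end{equation}
where $r_+$ is the larger root of the denominator. The minimum decreases as $e^2$ grows. A small charge therefore shrinks the shadow for $\xi<2\kappa$ and enlarges it for $\xi>2\kappa$, at every spin and inclination. The order of the error cannot be improved, since at $a=0$ the shadow radius is
\begin{equation}
\frac{\sigma_0}{3\sqrt3M}=1-\frac{e^2}{6M^2}-\frac{7+12\alpha}{216}\frac{e^4}{M^4}+O(e^6).\label{static}
\end{equation}

For the black holes in (II), the static solution has exactly one light ring, and it is nondegenerate. Let $\sigma_0$ be the static shadow radius and $\omega_{\rm lr}$ the first-order frame dragging at the light ring. The edge then obeys
\begin{equation}
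(X_1-\sigma_0^2\,\omega_{\rm lr}\sin\iota)^2+X_2^2=\sigma_0^2+O(\Omega^2).\label{slow}
\end{equation}
Slow rotation only translates the shadow. The static shadow sizes used by \citet{X23b} thus receive no correction linear in the spin.

At larger spin the correction matters. For Sgr~A*, \citet{X23b} combined the ring diameter of \citet{E22} with the mass-distance ratio from stellar orbits to obtain a shadow radius $\sigma/M=5.16\pm0.31$. For a face-on observer, the leading term of Eq.~(\ref{edge}) inverts to
\begin{equation}
e^2=\frac{(r^2+a^2)^2}{\sigma^2}-r^2+2Mr-a^2,
\end{equation}
with $r$ the largest root of $2r(r^2+a^2)=\sigma^2(r-M)$. Inserting the two ends of the observed interval gives
\begin{align}
a=0:&\qquad -0.34\lesssim(1-\xi/2\kappa)\,Q^2/M^2\lesssim0.37,\nonumber\\
a=0.5M:&\qquad -0.41\lesssim(1-\xi/2\kappa)\,Q^2/M^2\lesssim0.28,\nonumber\\
a=0.9M:&\qquad -0.59\lesssim(1-\xi/2\kappa)\,Q^2/M^2\lesssim0.06 .\label{bounds}
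\end{align}
Compared with the static case, a spin of $0.9M$ tightens the bound on $|Q|$ by a factor of about $2.5$ for $\xi<2\kappa$ and relaxes it by about $1.3$ for $\xi>2\kappa$.

Unlike Eqs.~(\ref{edge})--(\ref{slow}), these numbers are estimates. They omit the remainder in Eq.~(\ref{edge}), and they assume that the family extends to the quoted charges, since our proof does not give the value of $e_0$. In the static case the first omitted term changes the radius by about $0.7|\alpha|$ percent at the ends of the interval, against an observational error of 6 percent. The estimates should therefore be used only for $|\alpha|$ of order unity or less.

\section{Conclusions}

We have shown that the stationary axisymmetric equations of the bumblebee model reduce to the elliptic system in Eq.~(\ref{sys}), and that this system has regular rotating black-hole solutions at every coupling. The solutions connect the static family, the Kerr-Newman family and the stealth Kerr family. At leading order their shadows depend on $\xi$ and $Q$ only through $(1-\xi/2\kappa)Q^2$, for all subextremal spins. Shadow data can separate the two parameters only through the term of order $\alpha e^4$.

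Our existence results hold in neighborhoods of the known families, and they say nothing about dynamical stability. A numerical solution of Eq.~(\ref{sys}) would map the full domain of existence and turn Eq.~(\ref{bounds}) into precise bounds at large spin and charge.

\appendix

\section{The elliptic problem}\label{A}

Set $k=1$ and $x=\cosh\chi$. The Schwarzschild solution has $N_0=\tanh(\chi/2)=e^{U_0}$ and $Y_0=(x+1)\sin\theta=e^{V_0}$. We write $N=N_0e^u$ and $Y=Y_0e^{-u}$, and take as unknowns
\begin{equation}
Z=\left(u,\;N_0p,\;Y_0q,\;\frac{Y_0}{N_0}\left[\omega-\frac{8\Omega}{(x+1)^3}\right]\right).
\end{equation}
The subtracted function is annihilated by $\Delta_{V_0-U_0}$. For $H=U_0$, $V_0$ or $V_0-U_0$ we have $\Delta H=0$, and hence $e^H\Delta_He^{-H}=\Delta-|\nabla H|^2$. Equation~(\ref{sys}) becomes
\begin{align}
\Delta_{00}Z_1&=\tfrac12|K|^2+P, &\Delta_{10}Z_2&=e^{-u}(C_p-2\nabla u\cdot s_0),\nonumber\\
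\Delta_{01}Z_3&=e^u(C_q+2Y\nabla q\cdot\nabla u)-\frac{2Z_3}{x+1}, &\Delta_{11}Z_4&=e^{2u}(2S+4\nabla u\cdot K)-\frac{4Z_4}{x+1},\label{Z}
\end{align}
where $\Delta_{jl}=\Delta-j^2/\sinh^2\chi-l^2/\sin^2\theta$.

Regard $(\chi,\psi)$ as polar coordinates on the hyperbolic plane $H^2$ and $(\theta,\phi)$ as coordinates on $S^2$. Then $\Delta_{jl}$ is the Laplacian of $H^2\times S^2$ acting on $E(\chi,\theta)e^{i(j\psi+l\phi)}$, and the horizon and the axis consist of interior points. We say that $E$ has type $(j,l)$ when this product is regular on $H^2\times S^2$, and we measure $E$ by the H\"older norms of the product. Our Banach space consists of those $Z$ whose components have types $(0,0)$, $(1,0)$, $(0,1)$, $(1,1)$ and satisfy
\begin{equation}
x^{3/4}Z_1,\quad x^{3/4}Z_2,\quad x^{3/2}Z_3,\quad x^{3/2}Z_4\ \in\ C^{2,1/2}(H^2\times S^2).
\end{equation}

Two rules control the apparent singularities in Eq.~(\ref{Z}). First, a product of types $(j,l)$ and $(j',l')$ has each of the types $(j\pm j',l\pm l')$. Second, $\partial_\chi\mp j/\sinh\chi$ changes $j$ to $j\pm1$, and $\partial_\theta\mp l\cot\theta$ changes $l$ to $l\pm1$. The second rule holds because $e^{\pm i\psi}(\partial_\chi\pm i\partial_\psi/\sinh\chi)$ and $e^{\pm i\phi}(\partial_\theta\pm i\cot\theta\,\partial_\phi)$ are analytic vector fields with bounded covariant derivatives. Since $\nabla U_0=(1/\sinh\chi,0)$ and $\nabla V_0=(N_0,\cot\theta)$, and $N_0$ has type $(1,0)$, we obtain the following types and decay rates.
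\[
\begin{array}{lccc}
 &\chi\text{ component}&\theta\text{ component}&\text{decay}\\
\nabla u&(1,0)&(0,1)&x^{-3/4}\\
s_0&(2,0)&(1,1)&x^{-3/4}\\
f_0,\ \nabla(N^2p)/N&(0,0)&(1,1)&x^{-3/4}\\
s_3,\ Y\nabla q&(1,1)&(0,2)&x^{-3/2}\\
f_3&(1,1)&(0,0)&x^{-3/2}\\
K&(0,1)&(1,2)&x^{-3/2}
\end{array}
\]
Also, $A_0$ and $Np$ are bounded and of type $(1,0)$, while $A_3=O(x^{-3/2})$ has type $(0,1)$. Thus $P$ has type $(0,0)$, $S$ has type $(1,1)$, and each right-hand side in Eq.~(\ref{Z}) has the type of its unknown. On the open set where $\inf w^2>0$, the right-hand sides define an analytic map $\mathcal N(Z,\Omega,\ell,\alpha)$. Its first two components lie in $x^{-3/2}C^{1,1/2}$ and its last two in $x^{-9/4}C^{1,1/2}$.

The operators on the left of Eq.~(\ref{Z}) obey
\[
\Delta_{j0}\,x^{-3/4}\le-\tfrac3{16}x^{-3/4},\qquad \Delta_{j1}\,x^{-3/2}\le-\tfrac14x^{-3/2}.
\]
Solve the Dirichlet problem on $\chi\le\chi_0$, use these barriers and the Schauder estimates, and let $\chi_0\to\infty$. This shows that the operators map our space onto the corresponding weighted $C^{0,1/2}$ space, and the maximum principle shows that they are injective. The map $\mathcal N$ gains both a derivative and a power of decay over the latter space, so its derivative is compact. Consequently Eq.~(\ref{Z}) reads
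\begin{equation}
\mathcal F:=Z-\Delta^{-1}\mathcal N(Z,\Omega,\ell,\alpha)=0,
\end{equation}
and $\partial_Z\mathcal F$ is the identity plus a compact operator. The derivative of $\mathcal F$ in $(Z,\Omega,\ell)$ has Fredholm index two. If its kernel at a solution has dimension at most two, it is surjective. The analytic implicit function theorem then shows that the nearby solutions form an analytic manifold, of dimension two for each nearby $\alpha$. Restoring $k$ adds a third parameter.

Iterating the Schauder estimates gives the same decay and analytic parameter dependence for all derivatives. The functions $Z_ie^{i(\pm j\psi\pm l\phi)}$ solve an analytic semilinear elliptic system, so they are analytic \citep{M58}. Each $Z_i$ is therefore $N_0^j\sin^l\theta$ times an analytic function of $(x,\cos\theta)$. In particular $u,p,q,\omega$ are analytic in $(x,\cos\theta)$, and $\omega-\Omega=O(\chi^2)$.

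\section{Completion of the metric}\label{B}

Put $\zeta=\chi+i\theta$ and $D=\partial_\chi-i\partial_\theta$, and write $X_+=X_\chi-iX_\theta$ for a vector $X$. The traceless part of the $h_{ij}$ equation is
\begin{equation}
2D\gamma\,D\rho=D^2\rho-\rho T_{++},\qquad D\rho=-i\sinh\zeta .\label{gam}
\end{equation}
The function $\rho\,\delta^{ij}T_{ij}$ is a Lagrangian quadratic in the gradients of fields $\varphi^a$, one of which is $\rho$. Its Euler-Lagrange expressions $\mathcal E_a$ obey the Noether identity $\bar D(\rho T_{++})=-\mathcal E_aD\varphi^a$. By Eq.~(\ref{sys}), all of them vanish except $\mathcal E_\rho$. Applying $\bar D$ to Eq.~(\ref{gam}) then gives $2\bar D(D\gamma)=\mathcal E_\rho$. The right side is real, so Eq.~(\ref{gam}) is integrable. The resulting relation $2\nabla^2\gamma=\mathcal E_\rho$ is the equation from varying $\rho$, which is the last field equation.

With $e^\gamma=(x+1)e^{\nu-u}$, Eq.~(\ref{gam}) becomes
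\begin{equation}
-2i\sinh\zeta\;D\nu=4\sin\theta\,Du-\rho\left\{\tfrac12K_+^2-2(Du)^2+\ell\left[f_{0+}^2-f_{3+}^2+\alpha m(s_{0+}^2-s_{3+}^2)\right]\right\}.\label{nu}
\end{equation}
We have $D\nu=O(x^{-3/2})$, so $\nu$ has a limit at infinity that is independent of $\theta$. We set this limit to zero. On the axis $D\nu=0$, so $\nu$ vanishes on both halves of the axis and there is no conical singularity. On the horizon $D\nu=2Du$, so the surface gravity $\kappa_H=e^{2u-\nu}/4$ is a positive constant.

Equation~(\ref{nu}) is compatible with reflection in the horizon and in the axis. Hence $\nu$ extends evenly across them and is analytic, except possibly at the two poles where $\sinh\zeta=0$. Near a pole $D\nu$ is bounded, and the real function $\nabla^2\nu$ equals an analytic function divided by $\sinh\zeta$. It equals its own conjugate, and $\sinh\zeta$ and $\sinh\bar\zeta$ are coprime as power series in $\zeta$ and $\bar\zeta$. The numerator is therefore divisible by $\sinh\zeta$. Thus $\nabla^2\nu$ is analytic, the singularity of $\nu$ is removable, and $\nu$ is analytic in $(x,\cos\theta)$. The division costs only finitely many derivatives, so $\nu$ also depends analytically on the parameters.

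To cross the horizon, use $\phi-\Omega t$, $\chi\sinh\kappa_Ht$ and $\chi\cosh\kappa_Ht$ as coordinates. In them $\chi^2$, $\chi^2dt$ and $d\chi^2-\kappa_H^2\chi^2dt^2$ are analytic. Since $N^2-\kappa_H^2\chi^2e^{2\gamma}=O(\chi^4)$ and $\omega-\Omega=O(\chi^2)$, both $g$ and $A$ extend analytically. As $N>0$ for $\chi>0$, every exterior point can send signals to infinity, and $\chi=0$ is the event horizon. At infinity $g$ approaches the flat metric as $x^{-3/4}$, with the corresponding decay of derivatives.

Finally, $M$, $J$ and $Q/\lambda$ are the limits as $\chi\to\infty$ of
\[
\frac12\int\rho\,\partial_\chi U\,d\theta,\qquad -\frac18\int\rho\,\frac{Y^2}{N^2}\,\partial_\chi\omega\,d\theta,\qquad \frac12\int\frac{\rho f_{0\chi}}{N}\,d\theta .
\]
By Eqs.~(\ref{vec}) and (\ref{sys}), the $\chi$ derivatives of these integrals are $O(x^{-1/4})$. The limits therefore exist and are analytic on the manifold of solutions.

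\section{The linearized problem}\label{C}

\subsection{Kerr-Newman and Kerr backgrounds}

We first consider linearized Einstein-Maxwell fields on a subextremal Kerr-Newman background, possibly uncharged. They obey the conditions of Appendix~\ref{A}, with $\delta\Omega$ and the asymptotic value of $\delta A_t$ left free. We show that they form a space of dimension at most two. This is the linear no-hair argument of \citet{C71} and \citet{R74}, which we adapt to our decay rates.

The Einstein-Maxwell equations imply that $\varphi=(V,\varphi_1,\varphi_2,\varphi_3)$ is a harmonic map, with respect to $\Delta$, into the negatively curved complex hyperbolic plane \citep{M82,W96}. The target metric is
\[
dV^2+Y^{-2}(d\varphi_1^2+d\varphi_2^2)+Y^{-4}(d\varphi_3+\varphi_1d\varphi_2-\varphi_2d\varphi_1)^2 .
\]
Up to signs, $\varphi_1=A_\phi$, $d\varphi_2=Y\star(\lambda f_0)$ and $d\varphi_3+\varphi_1d\varphi_2-\varphi_2d\varphi_1=\frac12Y^2\star K$. Here $\star$ is the planar Hodge dual, and $\lambda f_0$ is the electric field of $A$. For a perturbation put $\Theta=\delta\varphi_3+\varphi_1\delta\varphi_2-\varphi_2\delta\varphi_1$, so that
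\[
d\Theta=\pm\tfrac12\,\delta(Y^2\star K)+2\,\delta\varphi_2\,d\varphi_1-2\,\delta\varphi_1\,d\varphi_2 .
\]
Both $\delta\varphi_2$ and $\Theta$ are constant on each half of the axis. We normalize them to vanish at $\theta=0$. Their values at $\theta=\pi$ are then two linear functionals of the perturbation.

Suppose that both functionals vanish. Integrating in $\theta$ from the nearer half of the axis gives $\delta\varphi_2=O(x^{1/4}\sin^2\theta)$ and $\Theta=O(x^{1/2}\sin^3\theta)$, while $\delta\varphi_1=O(x^{-1/2}\sin^2\theta)$. Hence the squared target norm is $|\delta\varphi|^2=O(x^{-3/2})$, uniformly up to the axis and the horizon. The Jacobi equation and the sign of the curvature give $\Delta|\delta\varphi|^2\ge0$. Apply the maximum principle to $|\delta\varphi|^2+\epsilon\ln\rho$ on $\chi\le\chi_0$, and let $\epsilon\to0^+$ and then $\chi_0\to\infty$. We find $\delta\varphi=0$. Then $\delta\omega$ is constant and vanishes at infinity, and $\delta(A_t+\omega A_\phi)$ is constant and vanishes on the horizon. The perturbation is zero, which proves the claim.

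At $\alpha=0$ and $\ell>0$, this is the kernel bound required in Appendix~\ref{A}. Since $(M,J,Q)$ are coordinates on the Kerr-Newman family, statement (III) follows for $Q\neq0$. The case $Q=0$ is contained in (I).

For (I), linearize about Kerr with $\ell=0$, $W=0$ and any $\alpha$. If $\delta\ell=0$, then $\delta P=\delta S=0$. The metric perturbation solves the vacuum equations, and by Eq.~(\ref{vec}) $\delta W$ solves Maxwell's equations. The two-dimensional space above is spanned by the change of spin and by the vector $\partial_t$. The latter is excluded because $p$ must decay. The kernel thus has dimension one at $\delta\ell=0$, and at most two in total.

The solutions near Kerr therefore form a manifold on which $\ell$ is a coordinate, and its slice $\ell=0$ is the Kerr family. On that slice $Q/\lambda=2M$, so $e^2=2M^2\ell+O(\ell^2)$. Hence $(\alpha,M,a,e^2)$ are analytic coordinates. Compactness and local uniqueness give a single $e_0$. For $m\ne0$ we take $\lambda=\pm\sqrt{\ell/m}$, and for $m=0$ we take $\ell=0$ with $\lambda$ arbitrary.

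Now expand in $\ell$ at fixed $M$ and $a$. Each order is determined by the same linear operator, which does not contain $\alpha$. At first order the sources are built from Kerr and $\partial_t$ alone, so neither the metric nor $W=O(\ell)$ depends on $\alpha$. At second order the metric sources contain $\alpha$ only through $mW$ and $w^{-2}$, because the terms $\alpha m\ell\,s\cdot s$ are $O(\ell^3)$. The second-order metric is therefore affine in $\alpha$, and so is the $\ell^2$ term of $e^2$. At $\alpha=0$ the metric is Kerr-Newman, for $e^2>0$ by uniqueness and for $e^2<0$ by analyticity. This proves Eq.~(\ref{exp}).

\subsection{Static backgrounds}

Let $\alpha\neq0,2$ and $Q\ne0$, the other cases being covered above. Put $\beta=1-\alpha$ and $y=\lambda A_0>0$, so that $w^2=1-\alpha my^2$. For static fields, Eq.~(\ref{T}) is, up to a divergence and a constant factor, the harmonic-map Lagrangian for the target metric
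\[
(1-y^2)\,dU^2-2\beta y\,dU\,dy-dy^2 ,
\]
whose determinant is $-w^2$. With a dot denoting the derivative in the harmonic function $\tau=\ln N_0$, the black holes of \citet{Y26} are the unit-speed geodesics
\begin{equation}
\dot y=\frac yw,\qquad \dot U=n:=\frac{1-\beta w}{w(w-\beta)},\qquad \dot n=\frac{(1-w^2)\,[(w-\beta)+w(1-\beta w)]}{w^4(w-\beta)^2}.\label{geo}
\end{equation}
The function $w$ runs monotonically from $1$ on the horizon to a value $w_\infty$ at infinity. This value lies between $1$ and $\beta$ for $\alpha\le1$, in $(0,1)$ for $1\le\alpha<2$, and in $(1,\infty)$ for $\alpha>2$. In each range both $w-\beta$ and $1-\beta w$ have the sign of $\alpha$. Since $m(1-w^2)=\alpha m^2y^2$, it follows that
\begin{equation}
m\dot n>0,\qquad mP=m\dot n\,|\nabla\tau|^2>0 .\label{sign}
\end{equation}
For $\alpha\le1$ we also have $y<1$. As $\xi b_\infty^2=2\alpha y_\infty^2$, the inequality in (II) holds automatically for $\alpha\le1/2$.

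We show that $\partial_Z\mathcal F$ is injective. Elements of its kernel are analytic, and they split into the sectors $(\delta u,\delta p)$ and $(\delta\omega,\delta q)$.

In the first sector the perturbation is a Jacobi field along the geodesic. Its tangential component $\delta u-(\beta yn+\dot y)\delta y$ is harmonic and decays, so it vanishes. Its normal component is $y\Psi$, with $\Psi=wn\,\delta y/y-\delta u$. The function $\Psi$ is regular and decays, because $\delta y/y=\delta u+m\,\delta p/(1+mp)$. The Killing vector $\partial_U$ of the target supplies another solution of the normal Jacobi equation, with $\Psi=-1$. Hence $\Delta_{\ln y}\Psi=0$. Near the horizon this operator has the radial part $\partial_\chi^2+(3/\chi)\partial_\chi$ of a four-dimensional Laplacian, so the maximum principle applies and $\Psi=0$.

In the second sector write $\omega$ for $\delta\omega$ and put $\hat q=\lambda(\delta\omega+m\,\delta q)$. Expanding Eq.~(\ref{T}), integrating by parts and using $\Delta V=-P$ gives the quadratic Lagrangian
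\[
\rho Y^2\left\{\frac{1-2\alpha y^2}{2N^2}|\nabla\omega|^2+\left[\frac{2\alpha y}{N}\nabla\hat q-\frac{2m\hat q}{N^2}\nabla(Ny)\right]\cdot\nabla\omega-2|\nabla\hat q|^2-2mP\hat q^2\right\}.
\]
Multiply the $\omega$ equation by $\omega$ and the $\hat q$ equation by $-\hat q$, add, and integrate. The mixed terms cancel. The boundary terms vanish because $\omega=O(\chi^2)$ at the horizon when $\delta\Omega=0$, and $\omega,\hat q=O(x^{-5/2})$ at infinity. We are left with
\[
\int\rho Y^2\left\{\frac{1-2\alpha y^2}{2N^2}|\nabla\omega|^2+2|\nabla\hat q|^2+2mP\hat q^2\right\}d\chi\,d\theta=0 .
\]
Since $y\le y_\infty$, the condition $\xi b_\infty^2<1$ and Eq.~(\ref{sign}) force $\omega=\hat q=0$.

Thus $\partial_Z\mathcal F$ is invertible, and the solution continues analytically in $\Omega$. Along the whole static family at fixed $\alpha$, this operator is the identity plus a compact operator depending analytically on $w_\infty$. The analytic Fredholm theorem \citep{K76} states that such a family, if invertible somewhere, is invertible outside a discrete set. This completes the proof of (II).

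By uniqueness, $\omega$ and $q$ are odd in $\Omega$, and $u$, $p$ and $\nu$ are even. Averaging the first-order solution over $\theta$ with the weight $\sin^3\theta$ gives another solution with the same $\Omega$. Hence $\omega=\Omega\,\omega_1(\chi)+O(\Omega^3)$.

\section{Light rays}\label{D}

\subsection{The static light ring}

The squared impact parameter of a static light ring is a critical value of $\sinh^2\chi/N^4$. The logarithmic $\tau$ derivative of this function is $2E$, where $E=x-2n$. The function $E$ tends to $-1$ at the horizon and to $+\infty$ at infinity, and it obeys
\begin{equation}
\dot E=(x+2n)E+\Pi,\qquad \Pi=4n^2-1-2\dot n .\label{E}
\end{equation}
It suffices to show that $\Pi>0$ at every zero of $E$. For $\alpha>2$ this is immediate, since $\dot n<0$ and $2n=x>1$ there. For $\alpha<2$ the function $n>1$ increases outward, and
\[
\frac{\Pi}{n^2-1}=4+\frac{3}{n^2-1}-\frac{2\varpi}{w^2},\qquad \varpi=w+\frac{(w-\beta)(1-w^2)}{1-2\beta w+w^2}.
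\]
For $\alpha<0$ we have $\varpi<w$ and $w>1$, so $\Pi>0$. For $0<\alpha<2$ we have $w<\varpi<1$ and $d\varpi/dw=2(1-\varpi^2)/(1-w^2)$. It follows that $\varpi/w^2$ decreases with $w$ and so increases outward. Then $\Pi/(n^2-1)$ strictly decreases outward. If $\Pi\le0$ at a zero of $E$, Eq.~(\ref{E}) would keep $E$ negative from there on, which is impossible. The light ring is therefore unique and nondegenerate.

To obtain Eq.~(\ref{static}), put $z=my^2$. Equation~(\ref{geo}) gives $z=z_0N_0^2+\frac12\alpha z_0^2N_0^4+\cdots$ for a constant $z_0$, and
\[
n=1+z_0N_0^2+(\alpha+\tfrac12)z_0^2N_0^4+\cdots .
\]
At infinity $M=n$ and $e^2=\frac12z(n+1/w)^2=2z_0+2(1+\alpha)z_0^2+\cdots$. Eliminating $z_0$, we find that $M$ is independent of $\alpha$ through order $e^4$, and that $U$ exceeds its Reissner-Nordstr\"om value by $\alpha e^4(1-N_0^2)^2/16$. At the light ring $N_0^2=1/3$ to leading order, so $\ln\sigma_0$ changes by $-\alpha e^4/18$. Adding the Reissner-Nordstr\"om terms gives Eq.~(\ref{static}).

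\subsection{The edge of the shadow}

After multiplication by $e^{2\gamma}$, the null Hamiltonian at unit energy is
\[
\pi_\chi^2+\pi_\theta^2+\frac{L^2}{\sin^2\theta}+\mathcal V,\qquad
\mathcal V=\frac{e^{2\nu}-1}{\sin^2\theta}L^2-\frac{k^2(x+1)^2}{N_0^2}e^{2\nu-4u}(1-\omega L)^2 .
\]
We write it as $\pi_\chi^2+\mathcal K-F_L(\chi)+\delta\mathcal V$, where $\mathcal K=\pi_\theta^2+(L/\sin\theta-a\sin\theta)^2$. In case (I) the reference part is the Kerr-Newman Hamiltonian \citep{C68}, with
\[
F_L=\frac{(r^2+a^2-aL)^2}{r^2-2Mr+a^2+e^2},\qquad r=M+kx,\qquad \epsilon=|\alpha|e^4 ,
\]
and $k$ taking its Kerr-Newman value. In case (II) we put $a=0$ in $\mathcal K$ and take $F_L=\sinh^2\chi\,(1-\Omega\omega_1L)^2/N^4$, with the static $N$, and $\epsilon=\Omega^2$.

In both cases $\delta\mathcal V=O(\epsilon)$ in $C^1$ on compact ranges of $\chi>0$, and $\partial_\theta\delta\mathcal V=O(\epsilon x^{1/2})$ at large $x$. The last estimate uses $\partial_\theta u=O(x^{-3/2})$, analytically in the parameters. This follows by differentiating the first equation in (\ref{Z}) with respect to $\theta$ and inverting $\Delta_{01}$.

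Suppose first that $1-\Omega L$ is bounded below by a positive constant. Then $F_L$ has a single critical point $\chi_c$, which is a nondegenerate minimum with value $\mathcal K_c(L)$. In case (II) this follows from the previous subsection. In case (I) the critical points solve
\[
a^2-aL=r^2-2Mr-2k^2-\frac{2Mk^2}{r-M},
\]
and the right side increases with positive slope from $-r_+^2$ at the horizon.

Choose $\chi_1<\chi_c<\chi_2$ so that $\partial_\chi\mathcal V>0$ for $\chi\le\chi_1$ and $\partial_\chi\mathcal V<0$ for $\chi\ge\chi_2$. A ray that leaves this interval at $\chi_1$ is captured, and one that leaves at $\chi_2$ escapes. For $\chi_2$ large, $|\pi_\chi|$ is comparable to $x$ between the observer and $\chi_2$. The change of $\mathcal K$ along this part of the ray is then $O(\epsilon\int x^{-1/2}d\chi)=O(\epsilon)$.

Inside the interval we use the unstable coordinate familiar from the study of trapping in Kerr \citep{D15}. Let $\varrho={\rm sgn}(\chi-\chi_c)\sqrt{F_L-\mathcal K_c}$, which is smooth with $\varrho'>0$, and let $\Phi_\pm=\pi_\chi\pm\varrho$. With the parameter $s$ of the ray normalized by $d\chi/ds=\pi_\chi$, Hamilton's equations and the null condition give
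\[
\frac{d\Phi_+}{ds}=\varrho'\,\Phi_++O(\epsilon),\qquad \Phi_+\Phi_-=\mathcal K_c-\mathcal K+O(\epsilon).
\]
On entry at $\chi_2$, $\Phi_-$ is negative, bounded, and bounded away from zero. Suppose $|\mathcal K-\mathcal K_c|>C\epsilon$ at the observer, with $C$ large enough. Then $\Phi_+$ starts with the sign of $\mathcal K-\mathcal K_c$, keeps that sign and grows exponentially, so the ray must leave the interval. Leaving at $\chi_2$ requires $\Phi_+>0$, and leaving at $\chi_1$ requires $\Phi_+<0$. The ray therefore escapes if $\mathcal K>\mathcal K_c+C\epsilon$ and is captured if $\mathcal K<\mathcal K_c-C\epsilon$.

Rays with $1-\Omega L$ small or negative occur only in case (I), and they have $|L|$ close to or above $(r_+^2+a^2)/|a|>2|a|$. For them $\inf F_L$ is small or zero, while $\mathcal K\ge(|L|-|a|)^2$. The reference ray has a simple turning point away from the horizon, and by continuity the true ray also escapes.

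At the observer $\mathcal K=(X_1+a\sin\iota)^2+X_2^2$, so the edge $\mathcal K=\mathcal K_c+O(\epsilon)$ is Eq.~(\ref{edge}) in case (I). In case (II), $\mathcal K_c=\sigma_0^2(1-2\omega_{\rm lr}L)+O(\Omega^2)$, which gives Eq.~(\ref{slow}).

\end{document}
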